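# A short proof of the variational ergodic theorem for bilinear averages along $(\lfloor\sqrt n\rfloor,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of O'Keeffe's long variational inequality for the averages $\frac1N\sum_{n\le N}f(T^{\lfloor\sqrt n\rfloor}x)g(T^nx)$, for all exponents $1<p_1,p_2<\infty$. We expand $g$ in dyadic martingale differences and never decompose $f$. The only oscillatory input is van der Corput's second derivative test, and no additive combinatorics is used. The proof gives every variation exponent $r>2$ throughout the range. A short supplement removes the lacunarity assumption.

## 1. Introduction

Let $T$ be an invertible measure preserving transformation of a measure space $(X,\mu)$, not necessarily finite. Put
$$A_N(f,g)(x)=\frac1N\sum_{n=1}^N f(T^{\lfloor\sqrt n\rfloor}x)\,g(T^nx).$$
For a family of complex numbers indexed by $\mathbb D\subset[0,\infty)$, let
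$$V^r(a_N)_{N\in\mathbb D}=\sup_{N\in\mathbb D}|a_N|+\sup_{N_0<\dots<N_J\text{ in }\mathbb D}\Big(\sum_{i<J}|a_{N_{i+1}}-a_{N_i}|^r\Big)^{1/r}.$$
A set $\mathbb D\subset\mathbb N$ is *$\lambda$-lacunary*, where $\lambda>1$, if the ratios of its consecutive elements exceed $\lambda$.

**Theorem 1.** *Let $1<p_1,p_2<\infty$, $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $r>2$. The inequality*
$$\big\|V^r(A_N(f,g))_{N\in\mathbb D}\big\|_{L^p(X)}\le C\,\|f\|_{L^{p_1}(X)}\|g\|_{L^{p_2}(X)}\tag{1}$$
*holds*

*(a) for every $\lambda$-lacunary set $\mathbb D$, with $C=C(p_1,p_2,r,\lambda)$;*

*(b) for $\mathbb D=\mathbb N$, with $C=C(p_1,p_2,r)$.*

The maximal inequality, and convergence almost everywhere and in $L^p$, follow at once from (b).

### Previous results

For bounded functions on a probability space, norm convergence is due to Frantzikinakis [F] and pointwise convergence to Donoso, Koutsogiannis and Sun [DKS]. An unpublished argument of Wierdl, reported in [O], gives pointwise convergence on general measure spaces.

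The best previous variational estimate is the main theorem of O'Keeffe [O, Theorem 1.1]. It is part (a) for $r>2$ when $p\ge1$, and for $r>\max(p_1',p_2')$ when $p<1$. The latter threshold is strictly larger than $2$.

We know of no other proof of that theorem. The proof in [O] follows Krause, Mirek and Tao [KMT]. It starts from the $U^5$ estimate of Peluse and Prendiville [PP], proves an inverse theorem by degree lowering, and derives a minor arc estimate using the Hahn–Banach theorem. It then decomposes both functions in frequency, approximates the bilinear multiplier by a continuous one, and estimates the resulting paraproducts with shifted square functions.

### What is new

Sections 2–4 prove (a), and hence the whole of O'Keeffe's theorem, without any of those steps. The range $2<r\le\max(p_1',p_2')$ for $p<1$ appears to be new, as does part (b). Section 5 is needed only for (b).

Two observations make the proof short.

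1. Translating $g$ by much less than $\sqrt N$ hardly changes $A_N(f,g)$. So one application of Plancherel's theorem eliminates $f$. What remains is a maximal estimate for $g$ alone, which follows from a $TT^*$ argument.
2. After division by the Hardy–Littlewood maximal function $Mf$, the operator $g\mapsto A_N(f,g)$ on $\mathbb Z$ is bounded on $\ell^1$ and $\ell^\infty$, uniformly in $f$ and $N$. So the range $p<1$ is reached by a linear Calderón–Zygmund argument and Hölder's inequality.

Several ideas are borrowed.

- The comparison with a dyadic martingale is from [JKRW, JRW].
- Controlling a bilinear average by a supremum of modulated linear averages goes back to Bourgain [B2].
- The $TT^*$ argument is modelled on Stein and Wainger [SW].
- Interpolating exponential decay against polynomial growth is standard for bilinear operators along curves; see [LX, GL, CZ].
- The duality argument in Lemma 5 is in the style of [DR].
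- The bounded multiplicity of $n\mapsto n-\lfloor\sqrt n\rfloor$ is also used in [O].

### Notation and classical tools

Except in the transference step, we work on $\mathbb Z$ with $Tx=x+1$ and with finitely supported $f$ and $g$. Write $\tau g(x)=g(x+1)$ and $e(t)=e^{2\pi it}$. Let $Mf(x)$ be the supremum of the averages of $|f|$ over intervals containing $x$, and let $M_qf=(M|f|^q)^{1/q}$.

For $k\ge0$, let $E_k$ be the operator that averages over the dyadic intervals $[2^km,2^k(m+1))$. Put $D_j=E_{j-1}-E_j$ for $j\ge1$ and $D_j=0$ for $j\le0$. Then $g=\sum_jD_jg$, with uniform convergence. Let $Sg=(\sum_j|D_jg|^2)^{1/2}$.

We use the following linear inequalities, valid for $1<q<\infty$ and $r>2$:
$$\|Mf\|_q\lesssim\|f\|_q,\qquad \|Sg\|_q\lesssim\|g\|_q,\tag{2}$$
$$\|V^r(E_kg)_{k\ge0}\|_q\lesssim\|g\|_q,\qquad \Big\|V^r\Big(\frac1n\sum_{i=0}^{n-1}\tau^if\Big)_{n\ge1}\Big\|_q\lesssim\|f\|_q.\tag{3}$$
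They are due respectively to Hardy and Littlewood; to Paley (see [Bu]); to Lépingle [L]; and to Bourgain [B1] for $q=2$ and Jones, Kaufman, Rosenblatt and Wierdl [JKRW] in general.

We also use van der Corput's lemma [S, Chapter VIII, §1.2]: if $\varphi$ is real and smooth, with $|\varphi''|\ge\rho>0$ on a compact interval $J$, then
$$\Big|\int_Je(\varphi)\,\psi\Big|\lesssim\rho^{-1/2}\Big(\sup_J|\psi|+\int_J|\psi'|\Big).\tag{4}$$

The remaining tools are the Marcinkiewicz interpolation theorem and the bilinear Riesz–Thorin theorem. Since we allow $p<1$, the appendix states the latter and recalls its proof.

## 2. Reduction to a square function

For $k\ge0$ let $I_k=\{N\in\mathbb N:2^{k-1}<N\le2^k\}$, and write $k(N)=k$ for $N\in I_k$. Define
$$U_N(f,g)=A_N(f,g)-A_N(f,1)\,E_{k(N)}g.$$

**Proposition 2.** *Let $p_1,p_2,p$ be as in Theorem 1. Uniformly in $K$ and in the choice of $N_k\in I_k$,*
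$$\Big\|\Big(\sum_{k=0}^K|U_{N_k}(f,g)|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}.$$

We first deduce Theorem 1(a). We use that $V^r$ is a norm, that $V^r(a_Nb_N)\le V^r(a_N)V^r(b_N)$, and that a nondecreasing reparametrization does not increase $V^r$. By monotone convergence, we may assume $\mathbb D\subset[1,2^K]$.

**Transference.** We recall Calderón's argument, which works for every $p>0$. Suppose (1) holds on $\mathbb Z$. Apply it to the sequences $f(T^nx)$ and $g(T^nx)$ restricted to $1\le n\le H+2^K$. Raise to the power $p$, integrate in $x$, and apply Hölder's inequality with exponents $p_1/p$ and $p_2/p$. This gives
$$H\,\|V^r(A_N(f,g))_{N\in\mathbb D}\|_{L^p(X)}^p\le C^p(H+2^K)\,\|f\|_{L^{p_1}(X)}^p\|g\|_{L^{p_2}(X)}^p.$$
Letting $H\to\infty$ gives (1) on $X$. So it suffices to work on $\mathbb Z$.

**The product term.** Fix $x$ and let $m(u)=\frac1u\int_0^uf(x+\lfloor t\rfloor)\,dt$. At integers, these are the ordinary ergodic averages of $f$.

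The function $m$ is constant on $(0,1]$. On $[n,n+1]$ it moves monotonically along the segment from $m(n)$ to $m(n+1)$. Thus $m(u)=\int_0^1m(\lfloor\sigma(u)+t\rfloor)\,dt$ for some nondecreasing $\sigma\ge1$. Minkowski's inequality then gives $V^r(m(u))_{u>0}\le V^r(m(n))_{n\in\mathbb N}$.

Put $v=\sqrt{N+1}$. Then $\sum_{n=0}^Nf(x+\lfloor\sqrt n\rfloor)=\int_0^v2u\,f(x+\lfloor u\rfloor)\,du$, and integration by parts yields
$$A_N(f,1)(x)=\frac{2(N+1)}N\Big(m(v)-\int_0^1s\,m(sv)\,ds\Big)-\frac{m(1)}N.$$
Hence $V^r(A_N(f,1)(x))_{N\in\mathbb N}\lesssim V^r(m(n))_{n\in\mathbb N}$. By (3) and Hölder's inequality,
$$\big\|V^r\big(A_N(f,1)\,E_{k(N)}g\big)_{N\in\mathbb N}\big\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}.\tag{5}$$

**The remainder.** We have $V^r(U_N)_{N\in\mathbb D}\le3(\sum_{N\in\mathbb D}|U_N|^2)^{1/2}$. A $\lambda$-lacunary set has $O_\lambda(1)$ elements in each $I_k$. So (5) and $O_\lambda(1)$ applications of Proposition 2 give Theorem 1(a).

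## 3. Decay at a single scale

Throughout the rest of the paper, $c=2/15$.

**Lemma 3.** *If $N\in I_k$, $j\ge1$, $h=D_jg$ and $\|f\|_\infty\le1$, then*
$$\|U_N(f,h)\|_2\lesssim2^{-c|k-j|}\|h\|_2.$$

*Proof.* Suppose first that $j>k$. The function $h$ is constant on dyadic intervals of length $2^{j-1}\ge2^k$, so $E_kh=h$. For $1\le n\le2^k$, the difference $\tau^nh-h$ vanishes except at the last $n$ points of each such interval. Therefore
$$\|\tau^nh-h\|_2^2\le4n\,2^{1-j}\|h\|_2^2\le8\cdot2^{k-j}\|h\|_2^2.\tag{6}$$
Since $|U_N(f,h)|\le\frac1N\sum_{n\le N}|\tau^nh-h|$, this settles the case $j>k$.

Now let $j\le k$ and put $\delta=2^{j-k}\in[1/N,1]$. The function $h$ has sum zero on each dyadic interval of length $2^j$, so $U_N(f,h)=A_N(f,h)$. For the same reason, the primitive $G(x)=\sum_{y<x}h(y)$ satisfies $|G|\le2^jE_j|h|$. Thus
$$h=\tau G-G,\qquad\|G\|_2\le2\delta N\|h\|_2.\tag{7}$$

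We will use one summation by parts estimate twice. Suppose that $|\phi_x(m)|\le1$ and $|\phi_x(m+1)-\phi_x(m)|\le\eta$ for all $x$ and $m$. Then, for every $F\in\ell^2$,
$$\Big\|\frac1N\sum_{n=1}^N\phi_x(\lfloor\sqrt n\rfloor)\,(\tau F-F)(x+n)\Big\|_{\ell^2_x}\le\Big(\frac2N+\frac\eta{\sqrt N}\Big)\|F\|_2.\tag{8}$$
Indeed, summation by parts leaves two boundary terms, and one term with coefficient at most $\eta/N$ for each perfect square in $[2,N]$.

**Step 1: eliminating $f$.** Define
$$Wh(x)=\max_{|\alpha|\le1/2}\Big|\frac1N\sum_{n=1}^Ne(\alpha\lfloor\sqrt n\rfloor)\,h(x+n)\Big|.$$
For fixed $x$, the function $s\mapsto A_N(\tau^sf,h)(x)$ is the convolution of $f(x+\cdot)$ with a kernel whose Fourier transform is bounded by $Wh(x)$. Its values for $0\le s\le\sqrt N$ involve only the values of $f$ on $(x,x+2\sqrt N]$. By Plancherel's theorem,
$$\sum_{0\le s\le\sqrt N}|A_N(\tau^sf,h)(x)|^2\le2\sqrt N\,Wh(x)^2.$$

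Sum over $x$ and let $0<\varepsilon\le1$. There are more than $\varepsilon\sqrt N$ integers $s\in[0,\varepsilon\sqrt N]$, so one of them satisfies
$$\|A_N(\tau^sf,h)\|_2^2\le2\varepsilon^{-1}\|Wh\|_2^2.$$
By translation invariance and $s$ applications of (8) with $\eta=2$,
$$\|A_N(f,h)\|_2=\|A_N(\tau^sf,\tau^sh)\|_2\le\|A_N(\tau^sf,h)\|_2+\frac{4s}{\sqrt N}\|h\|_2.$$
Consequently
$$\|A_N(f,h)\|_2\lesssim\varepsilon^{-1/2}\|Wh\|_2+\varepsilon\|h\|_2.$$
With the choice $\varepsilon=\delta^{2/15}$, it now suffices to prove
$$\|Wh\|_2\lesssim\delta^{1/5}\|h\|_2.\tag{9}$$
Let $\alpha(x)$ attain the maximum defining $Wh(x)$. Put $R=\delta^{-4/5}$ and $\Omega=\{x:|\alpha(x)|>R/\sqrt N\}$.

**Step 2: small frequencies.** Apply (8) with $F=G$, $\phi_x(m)=1_{x\notin\Omega}\,e(\alpha(x)m)$ and $\eta=2\pi R/\sqrt N$. By (7),
$$\|Wh\|_{\ell^2(\mathbb Z\setminus\Omega)}\lesssim\frac RN\|G\|_2\lesssim R\delta\|h\|_2=\delta^{1/5}\|h\|_2.$$

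**Step 3: large frequencies.** On $\Omega$ we have $Wh=|Lh|$, where $L:\ell^2(\mathbb Z)\to\ell^2(\Omega)$ is the linear operator
$$LF(x)=\frac1N\sum_{n=1}^Ne(\alpha(x)\lfloor\sqrt n\rfloor)\,F(x+n).$$
The kernel $\kappa(x,x')$ of $LL^*$ equals $1/N$ on the diagonal and vanishes for $|x-x'|\ge N$.

Let $d=x'-x$ satisfy $0<|d|<N$, and write $\alpha=\alpha(x)$ and $\alpha'=\alpha(x')$. Since $\lfloor\sqrt t\rfloor$ depends only on $\lfloor t\rfloor$,
$$\kappa(x,x')=\frac1{N^2}\int_Je\big(\alpha\lfloor\sqrt{t-x}\rfloor-\alpha'\lfloor\sqrt{t-x'}\rfloor\big)\,dt,$$
where $J$ is the interval on which both $t-x$ and $t-x'$ lie in $[1,N+1]$.

First consider this integral without the floors, with arbitrary nonzero real frequencies $\xi$ and $\xi'$. The substitution $u=\sqrt{t-x'}$ produces the amplitude $2u\lesssim\sqrt N$ and the phase $\varphi(u)=\xi\sqrt{u^2+d}-\xi'u$. This phase satisfies
$$|\varphi''(u)|=|\xi d|\,(u^2+d)^{-3/2}\gtrsim|\xi d|\,N^{-3/2}.$$
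By (4), the integral is $O(N^{5/4}|\xi d|^{-1/2})$. By symmetry, the same bound holds with $\xi'$ in place of $\xi$. Taking the geometric mean,
$$\Big|\int_Je\big(\xi\sqrt{t-x}-\xi'\sqrt{t-x'}\big)\,dt\Big|\lesssim N^{5/4}|d|^{-1/2}|\xi\xi'|^{-1/4}.\tag{10}$$

To restore the floors, expand the $1$-periodic function $e(\alpha\lfloor u\rfloor-\alpha u)$ in a Fourier series. This gives
$$e(\alpha\lfloor u\rfloor)=\sum_{\xi\in\alpha+\mathbb Z}\omega(\xi)\,e(\xi u),\qquad\omega(\xi)=\int_0^1e(-\xi s)\,ds.$$
Since $|\omega(\xi)|\le\min(1,1/|\xi|)$ and $0<|\alpha|\le\frac12$,
$$\sum_{\xi\in\alpha+\mathbb Z}|\omega(\xi)|\,|\xi|^{-1/4}\lesssim|\alpha|^{-1/4}.$$
Expand both factors of the integrand of $\kappa$ in this way. Both series converge in $L^2(J)$, so we may apply (10) term by term:
$$|\kappa(x,x')|\lesssim N^{-3/4}|d|^{-1/2}|\alpha\alpha'|^{-1/4}\le(RN|d|)^{-1/2}.$$
Summing over $0<|d|<N$ and applying Schur's test,
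$$\|L\|^2=\|LL^*\|\lesssim N^{-1}+R^{-1/2}\lesssim\delta^{2/5}.$$
Together with Step 2, this proves (9). $\square$

## 4. Summing the scales

Fix $K$ and the $N_k$. For $l\in\mathbb Z$, define the bilinear map
$$B_l(f,g)=\big(U_{N_k}(f,D_{k-l}g)\big)_{0\le k\le K},$$
and let $|B_l(f,g)|$ denote its pointwise Euclidean norm. The square function in Proposition 2 is at most $\sum_l|B_l(f,g)|$.

We use only two properties of $B_l$. First, Lemma 3 and orthogonality give
$$\big\||B_l(f,g)|\big\|_2\lesssim2^{-c|l|}\|f\|_\infty\|g\|_2.\tag{11}$$
Second, $\lfloor\sqrt n\rfloor$ takes each value at most $3\sqrt N$ times for $n\le N$, so $A_N(|f|,1)\le6Mf$. Also, $E_kD_jg$ is either $0$ or $D_jg$. Hence
$$|B_l(f,g)|\lesssim Q_l(f,g)+Mf\cdot Sg,\tag{12}$$
where
$$Q_l(f,g)=\Big(\sum_{k=0}^KA_{2^k}\big(|f|,|D_{k-l}g|\big)^2\Big)^{1/2}.$$

We now bound $Q_l$ with a loss that is only linear in $|l|$. We may assume $f\ne0$, so that $Mf>0$ everywhere.

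**Lemma 4.** *For $h,u\ge0$, $N\ge1$ and $1<q<\infty$,*
$$\sum_x\frac{A_N(|f|,h)(x)}{Mf(x)}\le4\sum_yh(y),\tag{13}$$
$$\sum_xu(x)\,A_N(|f|,h)(x)\le4\sum_yh(y)\,M_qf(y)\,M_{q'}u(y).\tag{14}$$

*Proof.* The left side of (14) equals
$$\sum_yh(y)\,\frac1N\sum_{n=1}^Nu(y-n)\,\big|f(y-n+\lfloor\sqrt n\rfloor)\big|.$$
The arguments of $u$ and $f$ lie in $[y-N,y]$, which has at most $2N$ points. The map $n\mapsto n-\lfloor\sqrt n\rfloor$ is at most two-to-one. So Hölder's inequality in $n$ gives (14).

For (13), take $u=1/Mf$ in the same identity, and note that $Mf(y-n)$ is at least the average of $|f|$ over $[y-N,y]$. $\square$

**Lemma 5.** *Let $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. If $\frac1{p_1}+\frac2{p_2}<1$, or if $p_2\le2$, then*
$$\|Q_l(f,g)\|_p\lesssim(1+|l|)\,\|f\|_{p_1}\|g\|_{p_2}.$$

*Proof.* By the Cauchy–Schwarz inequality,
$$Q_l(f,g)^2\le6\,Mf\cdot Z,\qquad Z=\sum_{k=0}^KA_{2^k}\big(|f|,|D_{k-l}g|^2\big).\tag{15}$$

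*Case 1: $\frac1s:=\frac1{p_1}+\frac2{p_2}<1$.* Choose $q$ with $s<q<p_1$, so that $q'<s'$. For $u\ge0$, inequality (14), Hölder's inequality and (2) give
$$\sum uZ\le4\sum(Sg)^2\,M_qf\,M_{q'}u\lesssim\|g\|_{p_2}^2\|f\|_{p_1}\|u\|_{s'}.$$
By duality and (15),
$$\|Q_l(f,g)\|_p^2\le6\|Mf\|_{p_1}\|Z\|_s\lesssim\|f\|_{p_1}^2\|g\|_{p_2}^2.$$

*Case 2: $p_2\le2$.* Fix $f$ and consider the sublinear operator $\mathcal Tg=Q_l(f,g)/Mf$. By (15) and (13),
$$\|\mathcal Tg\|_2^2\le6\sum\frac Z{Mf}\le24\|g\|_2^2.$$
We show that $\mathcal T$ has weak type $(1,1)$ with constant $O(1+|l|)$, independently of $f$.

Take the dyadic Calderón–Zygmund decomposition $g=g_0+\sum_Jb_J$ at height $t>0$. Each $b_J$ is supported on a dyadic interval $J$ and has sum zero, and
$$\|g_0\|_2^2\le2t\|g\|_1,\qquad\sum_J|J|\le\|g\|_1/t,\qquad\sum_J\|b_J\|_1\le2\|g\|_1.$$

The function $D_{k-l}b_J$ is supported in $J$, and it vanishes if $2^{k-l}>|J|$. If $2^k\le|J|$, then $A_{2^k}(|f|,|D_{k-l}b_J|)$ is supported in the concentric triple $3J$. So outside $3J$, only the $k$ with $|J|<2^k\le2^l|J|$ contribute to $\mathcal Tb_J$. There are at most $|l|$ of these. Bounding the $\ell^2$ sum in $k$ by the $\ell^1$ sum and using (13), we get
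$$\sum_{x\notin3J}\mathcal Tb_J(x)\le8|l|\,\|b_J\|_1.$$
By Chebyshev's inequality,
$$|\{\mathcal Tg>2t\}|\le\frac{24\|g_0\|_2^2}{t^2}+3\sum_J|J|+\frac{8|l|}t\sum_J\|b_J\|_1\lesssim(1+|l|)\frac{\|g\|_1}t.$$

Marcinkiewicz interpolation now gives $\|\mathcal Tg\|_{p_2}\lesssim(1+|l|)\|g\|_{p_2}$. Finally, $\|Q_l(f,g)\|_p\le\|Mf\|_{p_1}\|\mathcal Tg\|_{p_2}$ by Hölder's inequality. $\square$

*Proof of Proposition 2.* Consider the points $(1/p_1,1/p_2)\in(0,1)^2$ at which
$$\big\||B_l(f,g)|\big\|_p\lesssim(1+|l|)\,\|f\|_{p_1}\|g\|_{p_2}\tag{16}$$
holds uniformly in $l$, $K$ and $(N_k)$. By the Riesz–Thorin theorem, they form a convex set. By (12), (2) and Lemma 5, this set contains points arbitrarily close to each of the four corners of the square. So (16) holds on the whole open square.

Every point of the open square lies strictly between $(0,\frac12)$ and another point of the open square. Interpolating (11) with (16) therefore gives
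$$\big\||B_l(f,g)|\big\|_p\lesssim2^{-c'|l|}\|f\|_{p_1}\|g\|_{p_2}$$
for some $c'=c'(p_1,p_2)>0$. Since $\|\cdot\|_p^{\min(p,1)}$ is subadditive, we can sum over $l\in\mathbb Z$. $\square$

This completes the proof of Theorem 1(a), and hence of O'Keeffe's theorem.

## 5. Removing lacunarity

If an interval $I\subset\mathbb N$ is partitioned into intervals $J$, then
$$V^2(a_N)_{N\in I}\lesssim\Big(\sum_J\big(V^2(a_N)_{N\in J}\big)^2\Big)^{1/2}.\tag{17}$$
Indeed, an increment between two different intervals is bounded by the sum of the suprema of $|a_N|$ on them. Each interval takes part in at most two such increments.

Equip sequences $(a_N)_{N\le2^K}$ with the norm
$$|a|=\Big(\sum_{k=0}^K\big(V^2(a_N)_{N\in I_k}\big)^2\Big)^{1/2}.$$
By transference, (5) and (17), Theorem 1(b) follows if Proposition 2 holds with $|(U_N(f,g))_{N\le2^K}|$ in place of the square function. Accordingly, redefine
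$$B_l(f,g)=\big(U_N(f,D_{k(N)-l}g)\big)_{N\le2^K}.$$
Section 4 applies unchanged once we verify (12), and (11) with $c/2$ in place of $c$.

Let $h=D_jg$. For each $n\le2^k$, the sequence $(N^{-1}1_{n\le N})_{N\in I_k}$ has $V^1$ norm $O(2^{-k})$. Hence
$$V^2\big(U_N(f,h)(x)\big)_{N\in I_k}\lesssim2^{-k}\sum_{n=1}^{2^k}|f(x+\lfloor\sqrt n\rfloor)|\,|h(x+n)-E_kh(x)|.\tag{18}$$
This gives (12). For (11), it suffices to show that when $\|f\|_\infty\le1$,
$$\big\|V^2(U_N(f,h))_{N\in I_k}\big\|_2\lesssim2^{-c|k-j|/2}\|h\|_2.\tag{19}$$
For $j>k$ this follows from (18) and (6).

For $1\le j\le k$ we have $U_N(f,h)=A_N(f,h)$. Put $\delta=2^{j-k}$ and $P=\lceil\delta^{-c}\rceil\le2^{k-1}$. Cut $I_k$ into $P$ intervals $J$, each with at most $2^k/P$ points.

On each $J$, the $V^2$ norm is at most a constant times the modulus of the first term plus the sum of the moduli of consecutive differences. Lemma 3 controls the first term. The differences satisfy the trivial bound
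$$\|A_{N+1}(f,h)-A_N(f,h)\|_2\le\frac2N\|h\|_2.$$
Thus $\|V^2(A_N(f,h))_{N\in J}\|_2\lesssim(\delta^c+P^{-1})\|h\|_2$. By (17), the left side of (19) is
$$\lesssim P^{1/2}(\delta^c+P^{-1})\|h\|_2\lesssim\delta^{c/2}\|h\|_2.$$
This proves (19), and with it Theorem 1(b). $\square$

## Appendix: the bilinear Riesz–Thorin theorem

*Let $B$ be a bilinear map taking pairs of finitely supported functions on $\mathbb Z$ to functions from $\mathbb Z$ into a finite-dimensional complex normed space. Suppose that, for $i=0,1$, we have $(a_i,b_i)\in[0,1]^2$ and*
$$\big\||B(f,g)|\big\|_{1/(a_i+b_i)}\le C_i\,\|f\|_{1/a_i}\|g\|_{1/b_i}.$$
*If $0<\theta<1$ and $(a,b)=(1-\theta)(a_0,b_0)+\theta(a_1,b_1)$ lies in $(0,1)^2$, then the same bound holds at $(a,b)$ with constant $C_0^{1-\theta}C_1^\theta$.*

*Proof.* Put $a(z)=(1-z)a_0+za_1$, define $b(z)$ likewise, and let $\gamma(z)=2-a(z)-b(z)$ and $\gamma=\gamma(\theta)$. Take finitely supported $f,g,w$ with $\|f\|_{1/a}=\|g\|_{1/b}=\|w\|_{1/\gamma}=1$. On their supports, set
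$$f_z=f|f|^{a(z)/a-1},\qquad g_z=g|g|^{b(z)/b-1},\qquad w_z=w|w|^{\gamma(z)/\gamma-1},$$
and extend these functions by zero.

A positive power of the norm of an analytic function is subharmonic. Therefore the finite sum
$$\Phi(z)=\sum_x\big|C_0^{z-1}C_1^{-z}\,w_z(x)\,B(f_z,g_z)(x)\big|^{1/2}$$
is continuous, bounded and subharmonic on the strip $0\le\operatorname{Re}z\le1$. By Hölder's inequality and the hypotheses, $\Phi\le1$ on the boundary. Hence $\Phi(\theta)\le1$. Taking the supremum over $w$, and using the duality of $\ell^{2/(a+b)}$ and $\ell^{2/\gamma}$, gives the claim. $\square$
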